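\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
We consider the inverse scattering problem for $H=(-\Delta)^s+V(x)$ in dimensions $n\geq2$ for all $0<s<1$. This includes the range $s<\frac12$, where the group velocity tends to zero at high energy. We prove that the scattering operator determines a short range potential that is H\"older continuous of order greater than $1-s$. No regularity is needed if the potential decays exponentially or, when $n\geq3$, vanishes on a half-space. We also recover the interactions in systems of $N$ fractional or relativistic particles.
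\end{abstract}

\title[Inverse scattering for fractional Schr\"odinger operators]{Inverse scattering for fractional Schr\"odinger operators of all orders between zero and two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the recovery of the potential in the equation
$$
i\psi_t=(-\Delta)^s\psi+V\psi,\qquad x\in\R^n,\quad n\geq2,\quad 0<s<1,
$$
from scattering data. Set $H_0=(-\Delta)^s$ and $H=H_0+V$. We call $V$ short range if it is real-valued, measurable, and $|V(x)|\les\la x\ra^{-\gamma}$ for some $\gamma>1$. For such potentials the wave operators and the scattering operator
$$
W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0},\qquad S=W_+^*W_-
$$
are well defined; see \cite{Kit,ZHZ} for the direct theory. The inverse problem asks whether $S$ determines $V$.

When $s>\frac12$, a wave packet of frequency $\lambda$ spends a time of order $\lambda^{1-2s}\ll1$ near the potential, and $V$ can be read off from the Born approximation to $S$. When $s<\frac12$ this time tends to infinity with $\lambda$, so the interaction becomes stronger at high energy. In this range we know of no uniqueness result for potentials that are rough or that lack compact support.

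Throughout, $\la x\ra=(1+|x|^2)^{1/2}$, $D=-i\nabla$, $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and $\les$ denotes an inequality up to a constant factor. The X-ray transform is $Pf(y,u)=\int_\R f(y+\tau u)\,d\tau$. Two scattering operators agree on an interval $J$ if $S_1\mathbf 1_J(H_0)=S_2\mathbf 1_J(H_0)$. For $0<\sigma\leq1$, let $\cV_\sigma$ consist of the short range potentials such that, for some $\gamma>1$,
\begin{equation}\label{eq:holder}
|V(x)-V(y)|\les|x-y|^\sigma\big(\la x\ra^{-\gamma-\sigma}+\la y\ra^{-\gamma-\sigma}\big),\qquad x,y\in\R^n.
\end{equation}
For example, $V\in\cV_1$ if $|\partial^\beta V(x)|\les\la x\ra^{-\gamma-|\beta|}$ for $|\beta|\leq1$. Our first result requires only short range decay.

\begin{theorem}\label{thm:holder}
Let $n\geq2$, $0<s<1$ and $1-s<\sigma\leq1$. If $V_1,V_2\in\cV_\sigma$ and their scattering operators agree on some half-line $(E_0,\infty)$, then $V_1=V_2$.
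\end{theorem}

The regularity assumption can be dropped if there is more decay, even in a single direction.

\begin{theorem}\label{thm:rough}
Let $0<s<1$ and let $V_1,V_2$ be short range. Then $V_1=V_2$ almost everywhere under either of the following conditions.
\begin{enumerate}[i)]
\item $n\geq2$, $|V_j(x)|\les e^{-c|x|}$ for some $c>0$, and the scattering operators agree on a nonempty open interval in $(0,\infty)$.
\item $n\geq3$, there is a unit vector $\nu$ such that $|V_j(x)|\leq C_Le^{L\nu\cdot x}$ for every $L>0$, and the scattering operators agree on a half-line $(E_0,\infty)$.
\end{enumerate}
\end{theorem}

The decay condition in ii) holds whenever both potentials vanish on a common half-space.

For compactly supported $V$ the data are often given in stationary form. Let $\psi$ solve $\psi=e^{ik\theta\cdot x}-(H_0-k^{2s}-i0)^{-1}V\psi$. The scattering amplitude is $\int e^{-ik\theta'\cdot x}V\psi\,dx$. By Lemma~\ref{lem:lap} below, it is defined for all $k>0$ outside a closed nowhere dense set.

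\begin{corollary}\label{cor:amp}
Let $n\geq2$ and $0<s<1$. A real-valued, bounded, compactly supported potential is determined by its scattering amplitude for $\theta,\theta'\in S^{n-1}$ and $k$ in any nonempty open interval in $(0,\infty)$.
\end{corollary}

Theorem~\ref{thm:holder} is the one-particle case of a result for the operators
\begin{equation}\label{eq:Nbody}
H_0=\sum_{j=1}^N(m_j^2-\Delta_{x_j})^s,\qquad H=H_0+\sum_jV_j(x_j)+\sum_{j<k}V_{jk}(x_j-x_k)
\end{equation}
on $L^2(\R^{nN})$, with fixed masses $m_j\geq0$. Here $S$ is the scattering operator of the channel in which all particles are free. The choice $s=\frac12$ gives relativistic particles.

\begin{theorem}\label{thm:Nbody}
Let $n\geq2$, $N\geq1$, $0<s<1$ and $1-s<\sigma\leq1$. Among systems \eqref{eq:Nbody} with all potentials in $\cV_\sigma$, the restriction of $S$ to any half-line $(E_0,\infty)$ determines every $V_j$ and every $V_{jk}$.
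\end{theorem}

The proof gives a reconstruction formula, Theorem~\ref{thm:formula}, and does not use asymptotic completeness.

For $s=1$, uniqueness from high energy data goes back to Faddeev \cite{Fad}; see also Sait\=o \cite{Sai}. Enss and Weder \cite{EW} gave a time-dependent proof that covers $N$-body systems. Jung \cite{Jung} treated the relativistic case $s=\frac12$, where the high energy limit of $S$ is a phase factor. Ishida \cite{Ish} extended the Enss--Weder method to $\frac12<s\leq1$, for $C^1$ potentials with $|\partial^\beta V|\les\la x\ra^{-\gamma-|\beta|}$, $|\beta|\leq1$. Theorem~\ref{thm:holder} settles the remaining orders $s<\frac12$ in a class that contains his.

There are several recent results in the stationary setting. Das, Ghosh and Ma \cite{DGM} recovered bounded, compactly supported potentials from the amplitude at all large $k$, when $n\geq3$ and $\frac n{n+1}<s<\frac n2$. They expected the same to hold for $n=2$, and possibly for all $s>\frac12$. Corollary~\ref{cor:amp} includes $n=2$ and removes the lower bound on $s$ entirely. Uhlmann and Wang \cite{UW} recovered the asymptotics of the potential at one energy when $s=\frac12$.

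The closest result for $s<\frac12$ is due to Qiu, Xu and Zhao \cite{QXZ}. Using geometric optics, they proved a stability estimate for all $0<s<1$ and $V\in C^4_c(\R^3)$, from multi-frequency measurements of the scattered field on a sphere or an annulus. Our results use only data at infinity, need no compact support, and replace four derivatives by less than one, or by none. We do not prove stability estimates. We also do not claim that the exponent $1-s$ is optimal, and we leave open the case of general bounded short range potentials when $s<\frac12$.

The two parts of the paper restore the Born approximation in different ways. For Theorem~\ref{thm:Nbody} we replace $S$ by the map $A\mapsto SAS^*$ on Hilbert--Schmidt operators. The perturbation is then the commutator with $V$, which is of size $\lambda^{-\sigma}$ if $A$ is spread over a frequency range of width $\lambda$. The first Born term has size $\lambda^{-2s}$, and the remainder has size $(\lambda^{1-2s-\sigma})^2$. This accounts for the condition $\sigma>1-s$. Scattering theory on spaces of operators is well established, see for example \cite{FFFS}. Our formula is a quantum counterpart of Novikov's small angle formulas in classical mechanics \cite{Nov}.

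For Theorem~\ref{thm:rough} we continue the amplitude in the wave number, as in the theory of dispersion relations \cite{Khu}, from $k>0$ to $k=-\lambda$. The plane waves are then bounded again, but the energy has become $\lambda^{2s}e^{2\pi is}$. Since $s$ is not an integer, this point is far from the spectrum, and the resolvent there is $O(\lambda^{-2s})$ for any bounded potential.

Section~\ref{sec:born} contains the Born approximation for Hilbert--Schmidt operators. In Section~\ref{sec:high} we derive the reconstruction formula and Theorem~\ref{thm:Nbody} from a commutator estimate, which is proved in Section~\ref{sec:comm}. Section~\ref{sec:neg} contains the proofs of Theorem~\ref{thm:rough} and Corollary~\ref{cor:amp}.

\section{Born Series}\label{sec:born}

Until the end of Section~\ref{sec:comm} we work with \eqref{eq:Nbody}. Put $d=nN$ and $H_0=\omega(D)$. Write the total potential as $V(x)=\sum_\alpha V_\alpha(\pi_\alpha x)$, where $\pi_jx=x_j$ and $\pi_{jk}x=x_j-x_k$. We fix one $\gamma>1$ that serves for all the $V_\alpha$.

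Suppose that $\widehat f\in C_c^\infty$ is supported where all $\xi_j$ and all $\pi_\alpha\nabla\omega(\xi)$ are nonzero. Such $f$ are dense in $L^2$, since the excluded set has measure zero. Integration by parts in $\xi$ gives $\|Ve^{-itH_0}f\|_2\les\la t\ra^{-\gamma}$. By Cook's method, $W_\pm$ exist and are isometries. This uses only the decay of the $V_\alpha$.

For an operator $A$ we write $A_t=e^{-itH_0}Ae^{itH_0}$. The following is a Hilbert--Schmidt version of the basic estimate in \cite{EW}.

\begin{prop}\label{prop:born}
Let $A,B$ be Hilbert--Schmidt operators such that
$$
\mathcal N(A):=\int_\R\|[V,A_t]\|_{\HS}\,dt
$$
and $\mathcal N(B)$ are finite. Then
$$
\Big|\tr\big(B(SAS^*-A)\big)+i\int_\R\tr\big(V[A_t,B_t]\big)\,dt\Big|\leq\mathcal N(A)\,\mathcal N(B).
$$
\end{prop}

\begin{proof}
Let $W(t)=e^{itH}e^{-itH_0}$ and $\mathcal A(t)=W(t)AW(t)^*$, and define $\mathcal B(t)$ in the same way. Since $V$ is bounded, $W(t)$ is strongly $C^1$. Hence $\mathcal A$ is $C^1$ in the Hilbert--Schmidt norm, with
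$$
\mathcal A'(t)=ie^{itH}[V,A_t]e^{-itH}.
$$
Approximating $A$ by finite rank operators shows that $\mathcal A(\pm\infty)=W_\pm AW_\pm^*$ in this norm. By cyclicity of the trace and $W_+^*W_+=I$,
$$
\tr\big(B(SAS^*-A)\big)=\tr\big(\mathcal B(+\infty)[\mathcal A(-\infty)-\mathcal A(+\infty)]\big)=-\int_\R\tr\big(\mathcal B(+\infty)\mathcal A'(t)\big)\,dt.
$$
We have $\|\mathcal B(+\infty)-\mathcal B(t)\|_{\HS}\leq\mathcal N(B)$. Replacing $\mathcal B(+\infty)$ by $\mathcal B(t)$ therefore changes the integral by at most $\mathcal N(A)\mathcal N(B)$. Finally,
$$
\tr\big(\mathcal B(t)\mathcal A'(t)\big)=i\tr\big(B_t[V,A_t]\big)=i\tr\big(V[A_t,B_t]\big).\qedhere
$$
\end{proof}

\section{High Energies}\label{sec:high}

We now choose $A$ and $B$ to be localized at frequencies of size $1/h$, with $0<h\ll1$. Define
$$
v(p)=\big(2s|p_j|^{2s-2}p_j\big)_{j=1}^N,\qquad
\Omega=\big\{p\in(\R^n\setminus\{0\})^N:\ \pi_\alpha v(p)\neq0\text{ for all }\alpha\big\}.
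$$
The set $\Omega$ is open, nonempty, and invariant under simultaneous rotation of the $p_j$.

Let $\cT$ be the space of symbols $a(x,p)$ whose Fourier transform in $x$, denoted $\widehat a(q,p)$, lies in $C_c^\infty(\R^d\times\Omega)$. A family is bounded in $\cT$ if the functions $\widehat a$ are supported in one compact subset of $\R^d\times\Omega$ and each of their derivatives is uniformly bounded. The Weyl quantization $A=\Op(a)$ is given by
\begin{equation}\label{eq:weyl}
\widehat{Af}(\xi)=(2\pi)^{-d}\int\widehat a\Big(\xi-\eta,\,h\frac{\xi+\eta}2\Big)\widehat f(\eta)\,d\eta.
\end{equation}
Its integral kernel is the Schwartz function
\begin{equation}\label{eq:kernel}
A(x,y)=(2\pi h)^{-d}\int e^{i(x-y)\cdot p/h}\,a\Big(\frac{x+y}2,p\Big)\,dp.
\end{equation}
We put $\{a,b\}=\nabla_pa\cdot\nabla_xb-\nabla_xa\cdot\nabla_pb$ and
$$
\cX V(x,p)=\int_\R V(x+\tau v(p))\,d\tau=\sum_\alpha PV_\alpha\big(\pi_\alpha x,\pi_\alpha v(p)\big).
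$$
This function is continuous on $\R^d\times\Omega$, and it is bounded when $p$ stays in a compact set.

\begin{theorem}\label{thm:formula}
Assume that all $V_\alpha\in\cV_\sigma$ with $\sigma>1-s$. Let $a,b\in\cT$, $A=\Op(a)$ and $B=\Op(b)$. Then
$$
\lim_{h\to0}\,(2\pi h)^dh^{-2s}\tr\big(B(SAS^*-A)\big)=-\iint\cX V\,\{a,b\}\,dx\,dp.
$$
\end{theorem}

It is convenient to rescale time. Write $A(\tau)=A_t$ with $t=h^{2s-1}\tau$, and let
$$
\omega_h(p)=h^{2s}\omega(p/h)=\sum_j(|p_j|^2+h^2m_j^2)^s.
$$
By \eqref{eq:weyl}, $A(\tau)=\Op(a_\tau)$, where
\begin{equation}\label{eq:evol}
\widehat{a_\tau}=e^{-i\tau\Phi_h}\,\widehat a,\qquad
\Phi_h(q,p)=\frac{\omega_h(p+hq/2)-\omega_h(p-hq/2)}h.
\end{equation}
On compact subsets of $\R^d\times\Omega$ we have $\Phi_h=q\cdot v(p)+O(h)$, with all derivatives. We need the following bounds, which hold for all times.

\begin{lemma}\label{lem:comm}
Let $A=\Op(a)$, where $a$ ranges over a bounded family in $\cT$. Then for small $h$ and all $\tau\in\R$,
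$$
\|VA(\tau)\|_{\HS}\les h^{-d/2}\la\tau\ra^{-\gamma},\qquad
\|[V,A(\tau)]\|_{\HS}\les h^{\sigma-d/2}\la\tau\ra^{-\gamma}.
$$
\end{lemma}

We postpone the proof to Section~\ref{sec:comm}.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By Lemma~\ref{lem:comm}, $\mathcal N(A)$ and $\mathcal N(B)$ are $O(h^{2s-1+\sigma-d/2})$. After multiplication by $h^{d-2s}$, the error in Proposition~\ref{prop:born} is $O(h^{2(\sigma+s-1)})$, which tends to zero.

We turn to the main term. By \eqref{eq:weyl}, the symbol of $AB$ has Fourier transform
$$
(2\pi)^{-d}\int\widehat a\big(q-q',\,p+hq'/2\big)\,\widehat b\big(q',\,p-h(q-q')/2\big)\,dq'.
$$
Taylor expansion in $h$ shows that $[A,B]=-ihC$, where $C=\Op(c)$ and the family $h^{-1}(c-\{a,b\})$ is bounded in $\cT$. Since $[A_t,B_t]=[A,B]_t$,
\begin{equation}\label{eq:main}
-i\int_\R\tr\big(V[A_t,B_t]\big)\,dt=-h^{2s}\int_\R\tr\big(VC(\tau)\big)\,d\tau.
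\end{equation}
For fixed $\tau$, \eqref{eq:evol} shows that $c_\tau(x,p)\to\{a,b\}(x-\tau v(p),p)$ in the Schwartz space. Hence, by \eqref{eq:kernel},
\begin{equation}\label{eq:pointwise}
(2\pi h)^d\tr\big(VC(\tau)\big)=\iint Vc_\tau\,dx\,dp\longrightarrow\iint V(x+\tau v(p))\,\{a,b\}(x,p)\,dx\,dp.
\end{equation}

To pass to the limit in \eqref{eq:main} we need an integrable majorant. Choose $\chi\in C_c^\infty(\R^d)$ equal to one on a ball so large that $C\chi(hD)=C$ for small $h$. Then $C=C'Y$, where
$$
C'=C\la x\ra^{2d},\qquad Y=\la x\ra^{-2d}\chi(hD),\qquad\|Y\|_{\HS}\les h^{-d/2}.
$$
By \eqref{eq:weyl}, multiplying $C$ on the right by $x_l$ applies $i(\partial_{q_l}-\frac h2\partial_{p_l})$ to $\widehat c$. The symbols of $C'$ therefore form a bounded family in $\cT$, and Lemma~\ref{lem:comm} gives
$$
|\tr(VC(\tau))|\leq\|VC'(\tau)\|_{\HS}\|Y\|_{\HS}\les h^{-d}\la\tau\ra^{-\gamma}.
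$$
The theorem follows from \eqref{eq:main}, \eqref{eq:pointwise} and dominated convergence.
\end{proof}

We recall that the X-ray transform is injective on short range functions, and include the standard proof.

\begin{lemma}\label{lem:xray}
Let $m\geq2$ and let $Z$ be short range on $\R^m$. If $PZ=0$ almost everywhere on $\R^m\times S^{m-1}$, then $Z=0$ almost everywhere.
\end{lemma}

\begin{proof}
Since $P|Z|$ is bounded, polar coordinates give
$$
0=\int_{S^{m-1}}PZ(x,\theta)\,d\theta=2\int Z(y)|x-y|^{1-m}\,dy
$$
for almost every $x$. The Fourier transform of $|x|^{1-m}$ is a nonzero multiple of $|\xi|^{-1}$. Pairing with $|D|\psi$, where $\widehat\psi\in C_c^\infty(\R^m\setminus\{0\})$, gives $\int Z\psi=0$. Thus $Z$ is a polynomial, and its decay forces $Z=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:holder} and \ref{thm:Nbody}]
Suppose that two systems have scattering operators that agree on $(E_0,\infty)$, and let $Z_\alpha$ be the differences of their potentials. For small $h$ we have $A=\Pi A\Pi$ with $\Pi=\mathbf 1_{(E_0,\infty)}(H_0)$, so $SAS^*$ is the same for both systems. By Theorem~\ref{thm:formula}, the function
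$$
G(x,p)=\sum_\alpha PZ_\alpha\big(\pi_\alpha x,\pi_\alpha v(p)\big)
$$
satisfies $\iint G\{a,b\}=0$ for all $a,b\in\cT$.

Take $b=\phi(\epsilon x)\chi(p)p_l$, where $\widehat\phi\in C_c^\infty$, $\phi(0)=1$, and $\chi\in C_c^\infty(\Omega)$ equals one near the $p$-support of $a$. As $\epsilon\to0$, $\{a,b\}\to-\partial_{x_l}a$ in $L^1$. Thus $\iint G\,\partial_{x_l}a=0$ for all $l$ and all $a\in\cT$. Choosing product symbols $a$ shows that $G(\cdot,p)$ is constant for each $p\in\Omega$.

Fix $p$ and $\alpha$. For $\beta\neq\alpha$, the map $\pi_\beta$ sends $\ker\pi_\alpha$ onto $\R^n$. Since $n\geq2$, there is $y\in\ker\pi_\alpha$ with $\pi_\beta y\notin\R\,\pi_\beta v(p)$ for all $\beta\neq\alpha$. Note that $PZ_\beta(x,u)\to0$ as the distance from $x$ to the line $\R u$ tends to infinity. Therefore
$$
\lim_{r\to\infty}G(x+ry,p)=PZ_\alpha\big(\pi_\alpha x,\pi_\alpha v(p)\big).
$$
It follows that $PZ_\alpha(\cdot,\pi_\alpha v(p))$ is constant, and by the same decay the constant is zero. Rotating $p$, we obtain every direction. Lemma~\ref{lem:xray} gives $Z_\alpha=0$.
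\end{proof}

\section{Proof of Lemma~\ref{lem:comm}}\label{sec:comm}

For $u\in C_c^\infty(\R^d\times\Omega)$ define
$$
K[u](X,z)=(2\pi)^{-2d}\iint e^{i(X\cdot q+z\cdot p-\tau\Phi_h(q,p))}u(q,p)\,dq\,dp.
$$
By \eqref{eq:kernel} and \eqref{eq:evol}, the kernel of $A(\tau)$ at $(x,y)=(X+hz/2,\,X-hz/2)$ equals $h^{-d}K[\widehat a](X,z)$. Moreover $dx\,dy=h^d\,dX\,dz$.

Fix $\alpha$ and a sign, and put $Y=\pi_\alpha(X\pm hz/2)\in\R^n$. We claim that for all $M,m\geq0$, uniformly for $u$ in a bounded family,
\begin{equation}\label{eq:loc}
\big\|\la z\ra^M\la Y\ra^{-m}K[u]\big\|_{L^2(dX\,dz)}\les\la\tau\ra^{M-m}.
\end{equation}
By H\"older's inequality it suffices to treat integers $M$ and $m$. Integration by parts gives
$$
z_lK[u]=K\big[i\partial_{p_l}u+\tau(\partial_{p_l}\Phi_h)u\big].
$$
With Plancherel's theorem this proves \eqref{eq:loc} for $m=0$, and hence for all $m$ when $|\tau|\leq1$.

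Let $|\tau|\geq1$. Set $L=\pi_\alpha(\nabla_q\pm\frac h2\nabla_p)$ and $g=L\Phi_h$. Then
$$
Y_lK[u]=K[iL_lu+\tau g_lu].
$$
Since $g=\pi_\alpha v(p)+O(h)$, the definition of $\Omega$ shows that $|g|\gtrsim1$ on the support of $u$ for small $h$. The functions $u_l=g_lu/|g|^2$ thus form a bounded family, and
$$
K[u]=\frac1\tau\sum_{l=1}^n\big(Y_lK[u_l]-iK[L_lu_l]\big).
$$
After $m$ iterations, $|K[u]|$ is bounded by $|\tau|^{-m}\la Y\ra^m$ times a finite sum of terms $|K[u']|$, with $u'$ in a bounded family. The case $m=0$ now gives \eqref{eq:loc}.

The first bound of the lemma follows from \eqref{eq:loc} with $M=0$ and $m=\gamma$. For the second, \eqref{eq:holder} gives
$$
|V(x)-V(y)|\les h^\sigma|z|^\sigma\sum_\alpha\sum_\pm\big\la\pi_\alpha(X\pm hz/2)\big\ra^{-\gamma-\sigma}.
$$
The kernel of $[V,A(\tau)]$ is $V(x)-V(y)$ times that of $A(\tau)$. We conclude by applying \eqref{eq:loc} with $M=\sigma$ and $m=\gamma+\sigma$. \qed

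\section{Negative Wave Numbers}\label{sec:neg}

In this section $H_0=(-\Delta)^s$ on $\R^n$ and $H_j=H_0+V_j$, where $V_1,V_2$ are only assumed to be short range. In case ii) of Theorem~\ref{thm:rough} we rotate so that $\nu\cdot x=x_n$. Put
$$
\mu=(|V_1|+|V_2|)^{1/2},\qquad V_j=\mu U_j\mu,\qquad|U_j|\leq1.
$$
Let $\C_+$ be the open upper half-plane. Define $k^{2s}$ on its closure using $0\leq\arg k\leq\pi$, and set
$$
M_j(k)=U_j-U_j\mu\,(H_j-k^{2s})^{-1}\mu U_j.
$$
Since $s<1$, we have $k^{2s}\notin[0,\infty)$ for $k\in\C_+$. The essential spectrum of $H_j$ is $[0,\infty)$, so $M_j$ is meromorphic in $\C_+$.

The point $(-\lambda)^{2s}=\lambda^{2s}e^{2\pi is}$ has distance $\gtrsim\lambda^{2s}$ from $[-\|V_j\|_\infty,\infty)$ when $\lambda$ is large. Hence there is $\lambda_0$ such that $M_j$ extends continuously to $(-\infty,-\lambda_0)$, and
\begin{equation}\label{eq:small}
\|M_j(-\lambda)-U_j\|_{L^2\to L^2}\les\lambda^{-2s},\qquad\lambda>\lambda_0.
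\end{equation}

By a Herglotz wave with wave number $k>0$ we mean a function
$$
u(x)=\int_{S^{n-1}}e^{ik\theta\cdot x}\phi(\theta)\,d\theta
$$
with smooth density $\phi$. Stationary phase gives $|u(x)|\les\la x\ra^{-(n-1)/2}$, so $\mu u\in L^2$. For $\mu u,\mu w\in L^2$ we use the bilinear form
$$
\beta_k(u,w)=\int\mu w\,\big(M_1(k)-M_2(k)\big)(\mu u)\,dx.
$$

\begin{prop}\label{prop:cross}
Let $\lambda>\lambda_0$ and let $u,w$ be Herglotz waves with wave number $\lambda$. In case i) of Theorem~\ref{thm:rough}, $\beta_{-\lambda}(u,w)=0$. In case ii), the same holds if both densities are compactly supported in the open hemisphere $\{\theta_n<0\}$.
\end{prop}

The proof needs two lemmas about positive wave numbers. The first is a weak form of the limiting absorption principle. We deduce it from the case $s=1$ by writing the fractional resolvent as a multiple of the classical one plus a regular remainder, as in \cite{EGG,DGM,ZCV}. We use Agmon's theorem \cite{Ag}: for $\gamma>1$, the operator $\la x\ra^{-\gamma/2}(-\Delta-k^2)^{-1}\la x\ra^{-\gamma/2}$ extends continuously in norm from $\C_+$ to $k\in(0,\infty)$.

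\begin{lemma}\label{lem:lap}
The operator $Q(k)=\mu(H_0-k^{2s})^{-1}\mu$ extends continuously in norm from $\C_+$ to $(0,\infty)$. Outside a closed nowhere dense set $\Sigma\subset(0,\infty)$, the operators $I+Q(k)U_j$, $j=1,2$, are invertible, and
$$
M_j(k)=U_j\big(I+Q(k)U_j\big)^{-1}
$$
gives a continuous extension of $M_j$.
\end{lemma}

\begin{proof}
Let $k$ lie in a small disc centered at $k_0>0$, and write
$$
\frac1{|\xi|^{2s}-k^{2s}}=\frac{k^{2-2s}}s\,\frac1{|\xi|^2-k^2}+r_k(\xi).
$$
The poles at $|\xi|=k$ cancel, so $r_k$ is holomorphic in $k$ with values in the bounded functions of $\xi$. Agmon's theorem gives the continuity of $Q$. The operator $Q(k)$ is compact for $k\in\C_+$, and therefore also on the boundary. In the open upper half-disc $k^{2s}$ is not real. There the resolvent identity shows that $I+QU_j$ is invertible and gives the formula for $M_j$.

Shrink the disc and write $Q(k)U_j=F+F'(k)$, where $F$ has finite rank and $\|F'(k)\|<\frac12$. Then $I+QU_j$ is invertible exactly when
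$$
\det\big(I+F(I+F'(k))^{-1}\big)\neq0.
$$
This determinant is holomorphic and nonzero in the open upper half-disc, and continuous up to the real axis. By the Schwarz reflection principle it cannot vanish on an interval.
\end{proof}

\begin{lemma}\label{lem:stat}
Suppose that the scattering operators agree on an open interval $J$. If $k\in(0,\infty)\setminus\Sigma$ and $k^{2s}\in J$, then $\beta_k(u,w)=0$ for all Herglotz waves $u,w$ with wave number $k$.
\end{lemma}

\begin{proof}
Let $\widehat f,\widehat g\in C_c^\infty$ be supported where $\xi\neq0$, $|\xi|\notin\Sigma$ and $|\xi|^{2s}\in J$. In polar coordinates,
$$
f(t):=e^{-itH_0}f=\int e^{-itE}f_E\,dE,
$$
where $f_E$ is a Herglotz wave with wave number $E^{1/(2s)}$. The map $E\mapsto\mu f_E\in L^2$ is continuous and compactly supported. The same applies to $g$.

We have $((S_j-I)f,g)=((W_--W_+)f,W_+g)$, where $W_\pm$ are the wave operators of $H_j$. Cook's formula turns this into the absolutely convergent expression
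$$
-i\int_\R\big(V_jf(t),g(t)\big)\,dt-\int_0^\infty\!\!\int_\R\big(e^{-irH_j}V_jf(t),V_jg(t+r)\big)\,dt\,dr.
$$
Insert a factor $e^{-\epsilon r}$, apply Plancherel's theorem in $t$, and use
$$
\int_0^\infty e^{-ir(H_j-E-i\epsilon)}\,dr=-i(H_j-E-i\epsilon)^{-1}.
$$
Letting $\epsilon\to0$ with the help of Lemma~\ref{lem:lap}, we obtain
$$
\big((S_j-I)f,g\big)=-2\pi i\int\big(M_j(E^{1/(2s)})\mu f_E,\mu g_E\big)\,dE.
$$
The left side does not depend on $j$, and this remains true if $f$ is replaced by $\chi(H_0)f$ for any smooth $\chi$. The continuous integrands for $j=1,2$ must then coincide. For $E=k^{2s}$ we may choose $f$ and $g$ so that $f_E=u$ and $g_E=\overline w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cross}]
In each case we construct a holomorphic family $u_k$ with $u_{-\lambda}=u$ that consists of Herglotz waves on the relevant part of the positive axis. The family $w_k$ is defined in the same way.

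In case i), let $\phi$ be the density of $u$ and put
$$
u_k(x)=\int_{S^{n-1}}e^{-ik\theta\cdot x}\phi(\theta)\,d\theta.
$$
Then $k\mapsto\mu u_k\in L^2$ is holomorphic for $|\im k|<c/2$. Thus $\beta_k(u_k,w_k)$ is meromorphic in the strip $0<\im k<c/2$. By Lemmas~\ref{lem:lap} and \ref{lem:stat}, it extends continuously to an interval of the positive axis and vanishes there. By Schwarz reflection it vanishes throughout the strip. Now let $k\to-\lambda$.

In case ii), write $x=(x',x_n)$ and put
$$
u_k(x)=\int_{\R^{n-1}}e^{i(x'\cdot\xi'+x_n\kappa)}\phi(\xi')\,d\xi',\qquad\kappa=\sqrt{k^2-|\xi'|^2},
$$
with $\im\kappa>0$ for $k\in\C_+$. The function $\kappa$ is continuous on $\overline{\C_+}$. It has the same sign as $k$ when $k$ is real and $|k|>|\xi'|$. By the assumption on the density, $u=u_{-\lambda}$ for a suitable $\phi\in C_c^\infty(\{|\xi'|<\lambda\})$.

By Plancherel's theorem, locally uniformly in $k\in\overline{\C_+}$,
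$$
\|u_k(\cdot,x_n)\|_{L^2(\R^{n-1})}\les1\quad(x_n\geq0),\qquad
\|u_k(\cdot,x_n)\|_{L^2(\R^{n-1})}\les e^{C|x_n|}\quad(x_n<0).
$$
Also $\mu^2\les\la x_n\ra^{-\gamma}$, and $\mu$ decays faster than every exponential as $x_n\to-\infty$. Hence $k\mapsto\mu u_k\in L^2$ is holomorphic in $\C_+$ and continuous on its closure. For $k>\lambda$, $u_k$ is a Herglotz wave with wave number $k$. Lemma~\ref{lem:stat} shows that $\beta_k(u_k,w_k)=0$ for all large $k\notin\Sigma$. As before, this function vanishes in $\C_+$, and hence at $k=-\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
Let $Z=V_1-V_2$. Fix $\theta\in S^{n-1}$, with $\theta_n=0$ in case ii), and write $x=t\theta+y$ with $y\in\theta^\perp$. Call a function $\phi$ on $\theta^\perp$ admissible if $\widehat\phi\in C_c^\infty(\theta^\perp)$ and, in case ii), $\widehat\phi$ is supported in $\{\eta_n<0\}$. For admissible $\phi_\pm$ and large $\lambda$, put
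$$
u_\pm(t\theta+y)=(2\pi)^{1-n}\int_{\theta^\perp}e^{i(y\cdot\eta\pm t\sqrt{\lambda^2-|\eta|^2})}\,\widehat{\phi_\pm}(\eta)\,d\eta.
$$
These are Herglotz waves to which Proposition~\ref{prop:cross} applies. The $L^2(\theta^\perp)$ norm of $u_\pm(t\theta+\cdot)$ is independent of $t$ and $\lambda$, so $\|\mu u_\pm\|_2\les1$. By \eqref{eq:small},
$$
0=\beta_{-\lambda}(u_+,u_-)=\int Z\,u_+u_-\,dx+O(\lambda^{-2s}).
$$
For fixed $t$ we have $e^{\mp i\lambda t}u_\pm(t\theta+\cdot)\to\phi_\pm$ in $L^2(\theta^\perp)$ as $\lambda\to\infty$. Since $|Z|\les\la t\ra^{-\gamma}$, dominated convergence gives
$$
\int_{\theta^\perp}PZ(y,\theta)\,\phi_+(y)\phi_-(y)\,dy=0.
$$
Take $\phi_-(y)=\psi(\epsilon y)$, with $\psi$ admissible and $\psi(0)=1$, and let $\epsilon\to0$. Then
\begin{equation}\label{eq:orth}
\int_{\theta^\perp}PZ(y,\theta)\,\phi(y)\,dy=0\qquad\text{for all admissible }\phi.
\end{equation}
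In case i) this says that $PZ(\cdot,\theta)=0$ almost everywhere for every $\theta$, and Lemma~\ref{lem:xray} applies.

In case ii), since $Z$ is real, \eqref{eq:orth} also holds when $\widehat\phi$ is supported in $\{\eta_n>0\}$. Write $y=(y'',y_n)$ and let $\widehat{\phi_1}\in C_c^\infty(\R^{n-2})$. The bounded function
$$
y_n\mapsto\int PZ\big((y'',y_n),\theta\big)\phi_1(y'')\,dy''
$$
then has Fourier transform supported at the origin, so it is constant. It tends to zero at infinity, so it vanishes. Hence $PZ(\cdot,\theta)=0$ almost everywhere whenever $\theta_n=0$. By Fubini's theorem, Lemma~\ref{lem:xray} with $m=n-1\geq2$ applies to $Z(\cdot,x_n)$ for almost every $x_n$. Thus $Z=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:amp}]
For $k\notin\Sigma$, the solution $\psi_j$ for the potential $V_j$ satisfies $\mu\psi_j=(I+QU_j)^{-1}\mu e^{ik\theta\cdot x}$. By Lemma~\ref{lem:lap}, the difference of the two amplitudes is therefore $\beta_k(e^{ik\theta\cdot x},e^{-ik\theta'\cdot x})$. If the amplitudes agree on an interval, integration in $\theta$ and $\theta'$ gives the conclusion of Lemma~\ref{lem:stat} there. The proof of case i) of Theorem~\ref{thm:rough} used the scattering operators only through that lemma.
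\end{proof}

\end{document}
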